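\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bp}{\mathbf{B}_+}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Geometrical finiteness for stabilizers of subvarieties via heights}
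\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta proved that the automorphism groups of K3, Enriques and Coble surfaces and of irreducible symplectic varieties are geometrically finite. We extend this to stabilizers of subvarieties, and so to blow-ups.

On an irreducible symplectic variety, the stabilizer of any subvariety not contained in the exceptional locus of a birational contraction is geometrically finite. On surfaces, in any characteristic, we give a necessary and sufficient condition for the stabilizer of a point to be geometrically finite. As an application, all smooth models of a complex K3 or Enriques surface have geometrically finite automorphism groups if and only if no non-abelian free group of automorphisms fixes a non-zero tangent vector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometrical finiteness}
A Kleinian group is geometrically finite if its convex core consists of a compact part and finitely many cusps. Such a group is finitely presented and CAT(0), and it is either virtually abelian or relatively hyperbolic.

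Let $Y$ be a smooth projective surface or a smooth projective irreducible symplectic variety. The intersection form, or the Beauville--Bogomolov--Fujiki form, makes $N^1(Y)$ a hyperbolic lattice and gives a representation
\[
\Aut(Y)\to\Isom(\HH^{\rho_Y-1}).
\]
We call a subgroup $G<\Aut(Y)$ \emph{geometrically finite} if it acts with finite kernel and geometrically finite image. The main theorem of Kikuta \cite{Kik} deduces from the cone conjecture that $\Aut(Y)$ is geometrically finite in the following cases: K3 surfaces other than supersingular ones in characteristic $2$; Enriques surfaces in characteristic different from $2$; and Coble surfaces and irreducible symplectic varieties in characteristic $0$.

Blow-ups of these varieties are in general outside the scope of the cone conjecture. Dinh and Oguiso \cite{DO} found one whose automorphism group is not even finitely generated. We ask how far geometrical finiteness persists.

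\subsection{Main results}
For a closed subset $Z\subset Y$, let $G_Z$ be its stabilizer in $G$. A subvariety of a symplectic variety $Y$ is \emph{exceptional} if it lies in the exceptional locus of some birational morphism from $Y$ onto a normal projective variety.

\begin{athm}\label{A}
Let $Y$ be a complex irreducible symplectic variety, and let $G$ be $\Aut(Y)$ or any geometrically finite subgroup of it. If no irreducible component of a closed subset $Z\subset Y$ is exceptional, then $G_Z$ is geometrically finite.
\end{athm}

The case $G=\Aut(Y)$, $Z=Y$ is Kikuta's theorem, which is an input to the proof. There is no condition on the dimension, degree or singularities of $Z$. The hypothesis on $Z$ cannot be dropped in any dimension (Example \ref{eg-sharp}).

For surfaces we find the exact obstruction. The \emph{inertia group} $I_C<G$ of a curve $C$ consists of the elements fixing $C$ pointwise.

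\begin{athm}\label{B}
Let $Y$ be a smooth projective surface over an algebraically closed field, other than an abelian surface. Let $G<\Aut(Y)$ be geometrically finite and let $p\in Y$. Then $G_p$ fails to be geometrically finite if and only if $p$ lies on an irreducible curve $C$ such that
\begin{enumerate}
\item $I_C$ is non-elementary, and
\item the orbit $G_C\cdot p$ is infinite.
\end{enumerate}
\end{athm}

This applies to the surfaces of \cite{Kik}, and then again to each blow-up that passes the test. So in any tower of blow-ups of points over these surfaces, the first loss of geometrical finiteness is of the kind described in Theorem \ref{B}. We give two applications.

\begin{acor}\label{Ccor}
Let $X$ be the blow-up of a complex irreducible symplectic variety $Y$ along a smooth centre whose components have codimension at least $2$ and are not exceptional. Then $\Aut(X)\to\Isom(\HH^{\rho_Y-1})$ is geometrically finite. In particular $\Aut(X)$ is finitely presented, CAT(0), and either virtually abelian or non-elementary relatively hyperbolic.
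\end{acor}

\begin{athm}\label{D}
For a complex projective K3 or Enriques surface $Y$, the following are equivalent.
\begin{enumerate}
\item $\Aut(X)$ is geometrically finite for every smooth projective $X$ birational to $Y$.
\item $\Aut(X)$ is of type $F_\infty$ for every such $X$.
\item No non-abelian free subgroup of $\Aut(Y)$ fixes a non-zero tangent vector of $Y$.
\end{enumerate}
\end{athm}

These conditions hold for a very general surface of tridegree $(2,2,2)$ in $(\PP^1)^3$ (Example \ref{eg-wehler}). We do not obtain a criterion for every individual surface; Remark \ref{rem-open} says what is left open.

\subsection{Related works}
\begin{enumerate}
\item Takatsu \cite{Tak} proved geometrical finiteness for complex K3 surfaces independently of \cite{Kik}. Both papers follow work of Totaro \cite{Tot} relating the cone conjecture to hyperbolic geometry. Cattaneo and Fu \cite{CF} proved that $\Aut(Y)$ is finitely presented for symplectic $Y$.

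\item The use of a large inertia group to destroy finiteness is due to Lesieutre \cite{Les} and Dinh--Oguiso \cite{DO}. The ``if'' part of Theorem \ref{B} is a version of their idea. The substance of that theorem is the converse.

\item Filip and Tosatti \cite{FT} constructed canonical heights on the boundary of the ample cone for K3 surfaces over number fields without $(-2)$-curves. They also showed that a point has height zero in an irrational direction exactly when its orbit along that direction is finite. Proposition \ref{prop-height} adapts their method of cutting a geodesic at the cusps, and their finiteness result is the model for our argument when $Z$ is a point. The height inequalities go back to Silverman \cite{Sil} and Kawaguchi \cite{Kaw}; see also Cantat--Dujardin \cite{CD}.

\item If $G$ contains parabolic elements, Theorem \ref{A} uses the hyperk\"ahler SYZ conjecture. This was proved in recent preprints by Engel--Mauri \cite{EM} and by OpenAI \cite{OAI}, and was already known for all known deformation types. Theorems \ref{B} and \ref{D} do not depend on these preprints.
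\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec-prelim} collects facts on Kleinian groups and heights. Section \ref{sec-A} proves a general statement, Theorem \ref{thm-general}, and deduces Theorem \ref{A}. Section \ref{sec-B} proves Theorem \ref{B}. Section \ref{sec-app} contains the applications and examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Geometrically finite representations}
Let $N$ be a lattice of signature $(1,\rho-1)$, with positive cone $\C$ and hyperboloid $\HH\subset\C$. Let $G$ act on $N$ by isometries preserving $\C$, with finite kernel. We apply the terminology of Kleinian groups to $G$ through its image. We write $\Lambda(G)$ for the limit set and $\Hull(G)\subset\HH$ for its convex hull.

The group $G$ is \emph{geometrically finite} if it is finitely generated and an $\epsilon$-neighbourhood of $\Hull(G)$ has finite covolume. Elementary groups are geometrically finite. The property is a commensurability invariant, and it is unchanged by restriction to an invariant totally geodesic subspace.

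Parabolic fixed points are rational, and loxodromic fixed points are irrational. For non-elementary $G$, the loxodromic fixed points are dense in the perfect set $\Lambda(G)$. A limit point $\xi$ is \emph{conical} if some sequence in a $G$-orbit tends to $\xi$ within bounded distance of a geodesic ray. We use the following facts.

\begin{enumerate}
\item[(K1)] A non-elementary group contains a free group of rank $2$, so any homomorphism from it to a virtually solvable group has non-elementary kernel. Its infinite normal subgroups have the same limit set as the whole group.
\item[(K2)] If $\Gamma<G$ is non-elementary and geometrically finite, and $\Lambda(\Gamma)=\Lambda(G)$, then $\Gamma$ has finite index. This follows by comparing covolumes.
\item[(K3)] The intersection of two geometrically finite subgroups of a Kleinian group is geometrically finite \cite{SS}.
\item[(K4)] A Kleinian group that is not geometrically finite has uncountably many non-conical limit points \cite[Theorem 1.5]{KL}.
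\end{enumerate}

Now let $G$ be non-elementary and geometrically finite. By \cite{Bow}, there is an invariant family of open horoballs, centred at the parabolic fixed points and with disjoint closures, such that $G$ acts cocompactly on the set of points of $\Hull(G)$ outside them. We call these points \emph{thick}. The family of horoballs is locally finite. Fix a thick point $o$ and a number $R$ such that every thick point is within distance $R$ of $Go$.

For $x\in\HH$, put $\|v\|_x^2=2(v,x)^2-(v,v)$. This defines a Euclidean norm on $N_\RR$. For $v\in\overline\C\setminus\{0\}$, put
\[
|v|=(v,o),\qquad [v]=v/|v|.
\]
Then $|v|$ is comparable to $\|v\|=\|v\|_o$. We identify boundary points with isotropic vectors satisfying $|v|=1$. Convergence in $\overline\HH$ is then convergence of the vectors $[v]$.

\begin{lem}\label{lem-escape}
Let $G$ act on a set, and suppose that the stabilizer $\Gamma$ of an element $z$ is not geometrically finite. Then there are distinct points $\zeta,\xi\in\Lambda(\Gamma)$, points $x_n\to\xi$ on the geodesic $(\zeta,\xi)$, and elements $g_n\in G$ such that:
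\begin{enumerate}
\item $\xi$ is irrational, not conical for $\Gamma$, and not fixed by any loxodromic element of $G$;
\item $x_n$ lies outside the closed horoballs, and $d(g_no,x_n)\le R$;
\item the elements $g_n^{-1}z$ are pairwise distinct;
\item $[g_n^{-1}\xi]\to\eta^+$ and $[g_n^{-1}\zeta]\to\eta^-$ for distinct $\eta^\pm\in\Lambda(G)$, and $[g_n^{-1}v]\to\eta^-$ for every $v\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
By (K4) we can choose $\xi$ as in (1). Take any other point $\zeta\in\Lambda(\Gamma)$. As $\xi$ is irrational, no ray towards it stays in one closed horoball. This gives $x_n$ and $g_n$ as in (2).

If $g_n^{-1}z=g_{n_0}^{-1}z$ for infinitely many $n$, then the elements $g_ng_{n_0}^{-1}\in\Gamma$ show that $\xi$ is conical for $\Gamma$. So (3) holds along a subsequence.

The geodesics $g_n^{-1}(\zeta,\xi)$ pass within $R$ of $o$, so a subsequence converges to a geodesic $(\eta^-,\eta^+)$. The points $g_n^{-1}x_1$ tend to $\eta^-$, which gives (4).
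\end{proof}

\subsection{Base loci and heights}
Let $D$ be an $\RR$-line bundle on a projective variety. Its augmented base locus $\Bp(D)$ is the stable base locus of $D-A$, for any sufficiently small ample $A$ with $D-A$ rational. It is a proper closed subset exactly when $D$ is big. For nef $D$, it is the union of the subvarieties $V$ of positive dimension with $D^{\dim V}\cdot V=0$ \cite{Birk}.

Let $K$ be a finitely generated field. To every $\RR$-line bundle $M$ on a projective variety $W$ over $\overline K$ is attached a height $h_M\colon W(\overline K)\to\RR$, defined up to a bounded function. See \cite{Mor} in characteristic $0$ and \cite[Chapters 3, 4]{Lan} in positive characteristic. We need these properties:
\begin{itemize}
\item Heights are linear in $M$ and compatible with pull-back.
\item For rational $M$, the height $h_M$ is bounded below outside the stable base locus.
\item (Northcott.) If $W$ is defined over $K$ and $M$ is ample, then only finitely many points of $W(K)$ have height below a given bound.
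\end{itemize}
The height on $\PP^r$ is bounded on the points whose affine coordinates are roots of unity, since these are preperiodic under squaring.

\section{Proof of Theorem \ref{A}}\label{sec-A}

\subsection{General statement}
Let $Y$ be a normal projective variety over an algebraically closed field $k$. Suppose that $N=N^1(Y)$ has a lattice structure of signature $(1,\rho-1)$ whose positive cone contains the ample cone. Let $G<\Aut(Y)$ preserve this structure, acting by $gv=(g^{-1})^*v$. Suppose that $G$ is non-elementary and geometrically finite. Limit points are limits of ample classes, so all points of $\Lambda(G)$ and $\Hull(G)$ are nef.

\begin{dfn}
The group $G$ is \emph{admissible} if there is a $G$-equivariant linear section $s\colon N_\QQ\to\Pic(Y)_\QQ$ with the following property. For every primitive isotropic class $F\in\overline\C$ fixed by a parabolic element of $G$, the bundle $s(F)$ is semiample, and the stabilizer $G_F$ acts on the base of the associated fibration through a finite group.
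\end{dfn}

\begin{thm}\label{thm-general}
Let $G$ be admissible. Let $Z\subset Y$ be an irreducible subvariety with $Z\not\subset\Bp(x)$ for every $x\in\Hull(G)$. Then $G_Z$ is geometrically finite.
\end{thm}

We identify classes with their images under $s$, and fix a very ample $H\in N$. Since $G$ is finitely generated, $Y$, $Z$, $H$, $N$ and all elements of $G$ are defined over a finitely generated field $K$. We may replace $k$ by $\overline K$.

Choose heights for a basis of $N_\QQ$ containing $H$, and extend linearly. Each point $P\in Y$ then defines a linear form $\ell_P\colon v\mapsto h_v(P)$ on $N_\RR$. Put $h(P)=\ell_P(H)$, normalized so that $h\ge1$. As $H$ is ample,
\begin{equation}\label{eq-norm}
|\ell_P(v)|\le c\,\|v\|\,h(P).
\end{equation}
Here and below, $c$ denotes a positive constant that may change from line to line.

The first ingredient is that heights are functorial uniformly over $G$.

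\begin{prop}\label{prop-height}
There is a constant $c$ such that
\[
|\ell_{gP}(gv)-\ell_P(v)|\le c\,(|v|+|gv|)
\]
for all $g\in G$, $P\in Y$ and $v\in\overline\C\setminus\{0\}$.
\end{prop}

\begin{proof}
Put $\epsilon(g,v)=\sup_P|\ell_{gP}(gv)-\ell_P(v)|$. This is finite, it is a seminorm in $v$, and
\begin{equation}\label{eq-cocycle}
\epsilon(g'g,v)\le\epsilon(g',gv)+\epsilon(g,v).
\end{equation}
Call a subset of $G$ \emph{controlled} if the required estimate holds on it. Finite sets are controlled, and so are translates and finite unions of controlled sets. Changing the heights by bounded functions does not affect the notion.

\smallskip
\emph{Step 1: the stabilizer $G_F$ of a cusp is controlled.}
Let $f\colon Y\to B$ be the fibration given by $F$. Let $U<G_F$ be a subgroup of finite index acting trivially on $B$ and on the definite space $F^\perp/\RR F$. It suffices to treat $U$. In this step we choose heights so that $\ell_P(F)$ depends only on $f(P)$. Then $\epsilon(u,F)=0$ for $u\in U$.

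Write $\bar v$ for the image of $v$ in $N_\RR/\RR F$, fix a norm on this quotient, and put $\beta=(v,F)$. We have
\[
\overline{uv}=\bar v+\beta\,\tau(u),
\]
where $\tau\colon U\to F^\perp/\RR F$ is a homomorphism with finite kernel and discrete image. Fix a finite symmetric generating set of $U$. Each generator $a$ satisfies $\epsilon(a,v)\le c\|\bar v\|$. If $u$ has word length $r$, then $r\le c(1+\|\tau(u)\|)$, and \eqref{eq-cocycle} gives
\[
\epsilon(u,v)\le c\,r\,(\|\bar v\|+r\beta)\qquad(v\in\overline\C).
\]
We may assume $v\notin\RR F$, so that $\beta>0$. Since $\beta\le c\|\bar v\|$, we have $r\beta\le c(\|\bar v\|+\|\overline{uv}\|)$. Hence
\[
\epsilon(u,v)\le c\,(\|\bar v\|+\|\overline{uv}\|)^2/\beta .
\]
Choose an isotropic $F'$ with $(F,F')=1$, and write $v=\alpha F+w+\beta F'$ with $w\perp F,F'$. From $(v,v)\ge0$ we get $-(w,w)\le2\alpha\beta$, so $\|\bar v\|^2\le c\beta|v|$. In the same way $\|\overline{uv}\|^2\le c\beta|uv|$. This proves Step 1.

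\smallskip
\emph{Step 2: $G$ is controlled.}
Let $x\colon[0,T]\to\Hull(G)$ be the geodesic from $o$ to $g^{-1}o$. The stabilizer of $o$ is finite, so we may assume $T>0$. Put $t_0=0$. Let $t_{i+1}$ be the first time $t\ge\min(t_i+1,T)$ at which $x(t)$ is thick, and stop at $t_r=T$. Choose $g_i\in G$ with $d(g_io,x(t_i))\le R$, taking $g_0=1$ and $g_r=g^{-1}$. Put $a_i=g_{i+1}^{-1}g_i$, so that $g=a_{r-1}\cdots a_0$.

If $t_{i+1}-t_i\le1$, then $a_i$ lies in a fixed finite set. Otherwise $x(t_i+1)$ lies in a horoball $V$, and $x(t_{i+1})\in\partial V$. Then $g_i^{-1}V$ and $g_{i+1}^{-1}V$ are among the finitely many horoballs within distance $R+1$ of $o$, and $a_i$ maps the first to the second. So all the $a_i$ lie in a fixed finite union of points and cosets of cusp stabilizers. This set is controlled by Step 1. By \eqref{eq-cocycle},
\[
\epsilon(g,v)\le c\sum_{i=0}^r|g_i^{-1}v|\le c\sum_{i=0}^r(v,x(t_i)).
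\]
Now $(v,x(t))=\lambda e^t+\lambda'e^{-t}$ with $\lambda,\lambda'\ge0$. Consecutive $t_i$ are at least $1$ apart, except possibly the last two. So the sum is at most $c(\lambda e^T+\lambda')\le c(|v|+|gv|)$.
\end{proof}

Since $|gH|\ge1$, the case $v=H$ gives a constant $c_0$ with
\begin{equation}\label{eq-main}
\ell_{gP}([gH])\le\frac{h(P)}{|gH|}+c_0\le h(P)+c_0\qquad(g\in G,\ P\in Y).
\end{equation}

\begin{lem}\label{lem-ineq}
Let $\pi\colon W\to Y$ be a morphism from a projective variety, $M$ a line bundle on $W$, and $D\in N_\RR$. There is a constant $c$ such that
\[
h(\pi P)\le c\,\bigl(h_M(P)+\ell_{\pi P}(v)\bigr)+c
\]
for all $P\notin\Bp(M+\pi^*D)$ and all $v$ in a fixed neighbourhood of $D$.
\end{lem}

\begin{proof}
Write $M+\pi^*D$ as the sum of an ample $\RR$-line bundle and a $\QQ$-line bundle whose stable base locus is $\Bp(M+\pi^*D)$. Outside this locus, $h_M(P)+\ell_{\pi P}(D)\ge\delta h(\pi P)-c$ for some $\delta>0$. By \eqref{eq-norm}, replacing $D$ by a nearby $v$ costs at most $\frac\delta2h(\pi P)$.
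\end{proof}

\begin{lem}\label{lem-northcott}
Fix $d$ and $b$. Only finitely many irreducible subvarieties of $Y$ are defined over $K$, have $H$-degree at most $d$, and contain a Zariski dense set of points with $h\le b$.
\end{lem}

\begin{proof}
Such a subvariety is cut out set-theoretically by forms of degree $d$. It is therefore determined by its linear span in the embedding given by $|dH|$. The span is generated by points of bounded height, and its Pl\"ucker coordinates are multilinear in these points. So it is a $K$-point of bounded height on a Grassmannian, and the Northcott property applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Put $\Gamma=G_Z$ and $m=\dim Z$, and suppose that $\Gamma$ is not geometrically finite. Take $\xi$, $g_n$ and $\eta^\pm$ from Lemma \ref{lem-escape}. The subvarieties $Z_n=g_n^{-1}Z$ are pairwise distinct and defined over $K$. We show that this contradicts Lemma \ref{lem-northcott}.

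\smallskip
\emph{Step 1: the degrees of the $Z_n$ are bounded.}
The polynomial $\Phi(v)=v^m\cdot Z$ is $\Gamma$-invariant. Let $\|\Phi\|_x$ be its norm in $\mathrm{Sym}^mN_\RR^*$ induced by $\|\cdot\|_x$. The translations along a geodesic are diagonal in an orthonormal basis. So along the geodesic, $\|\Phi\|_x^2$ is a sum of exponentials with non-negative coefficients, and hence convex.

This function takes the same value at all points of $\Gamma o$. It is therefore bounded by that value on each segment $[o,\gamma o]$, and in the limit on the ray $[o,\xi)$. The points $g_no$ stay at bounded distance from this ray. Thus
\[
H^m\cdot Z_n=\Phi(g_nH)\le c\,\|\Phi\|_{g_no}\|H\|^m
\]
is bounded.

\smallskip
\emph{Step 2: points of small height on $Z$.}
Choose $\gamma_j\in\Gamma$ with $[\gamma_jH]\to\xi$ and such that $[\gamma_j^{-1}H]$ converges to some $\xi'$. After replacing $\gamma_j$ by $\gamma_j\gamma$ for a suitable fixed $\gamma\in\Gamma$, we have $\xi'\ne\xi$. We claim that there is a constant $b_0$ such that, for all large $j$, the set
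\[
S_j=\{P\in Z\mid h(P)\le b_0,\ h(\gamma_j^{-1}P)\le b_0\}
\]
is Zariski dense in $Z$. This is clear if $m=0$, so let $m>0$.

The class $\xi+\xi'$ is a positive multiple of a point of $\Hull(G)$, so $(\xi+\xi')^m\cdot Z>0$ by hypothesis. Hence $\xi^a\xi'^{\,b}\cdot Z>0$ for some $a,b\ge0$ with $a+b=m$. It follows that
\begin{equation}\label{eq-pos}
\xi^aH^b\cdot Z>0\qquad\text{and}\qquad H^a\xi'^{\,b}\cdot Z>0 .
\end{equation}

Choose sections $s_0,\dots,s_m$ of $H$ with no common zero on $Z$. They define a finite map $Z\to\PP^m$, and the functions $z_i=s_i/s_0$ form a transcendence basis of $k(Z)$. For $I\subset\{1,\dots,m\}$, let $W_I$ be the graph of the rational map $(z_i)_{i\in I}\colon Z\dashrightarrow\PP^{|I|}$. Let $M_I$ be the pull-back of $\mathcal O(1)$ to $W_I$. The base locus of the map has codimension greater than $|I|$, so the class $M_I^{|I|}$ pushes forward to $H^{|I|}\cdot Z$.

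By \eqref{eq-pos}, the nef class $M_I+\xi$ on $W_I$ is big when $|I|=b$. Similarly $M_J+\xi'$ is big on $W_J$ when $|J|=a$. Apply Lemma \ref{lem-ineq} to these finitely many classes. We obtain a dense open set $Z^\circ\subset Z$ and a constant $c$ such that, for all large $j$ and all $P\in Z^\circ$:
\begin{itemize}
\item if $b$ of the values $z_i(P)$ are roots of unity, then $h(P)\le c\,\ell_P([\gamma_jH])+c$;
\item if $a$ of the values $z_i(P)$ are roots of unity, then $h(P)\le c\,\ell_P([\gamma_j^{-1}H])+c$.
\end{itemize}

Fix such a $j$. By the exchange lemma, $z_1,\dots,z_b$ can be completed to a transcendence basis of $k(Z)$ using $a$ of the functions $z_i\circ\gamma_j^{-1}$. The points $P\in Z^\circ\cap\gamma_jZ^\circ$ at which these $m$ functions are all roots of unity are Zariski dense. For such a point, put $P'=\gamma_j^{-1}P$. The two inequalities above and \eqref{eq-main} give
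\[
h(P)\le\frac{c\,h(P')}{|\gamma_jH|}+c,\qquad
h(P')\le\frac{c\,h(P)}{|\gamma_j^{-1}H|}+c,
\]
with $c$ independent of $j$. Both denominators tend to infinity, and the claim follows.

\smallskip
\emph{Step 3: points of small height on $Z_n$.}
Apply Lemma \ref{lem-ineq} with $W=Y$, $M$ trivial and $D=\eta^++\eta^-$. Take $n$ large, and then $j$ large in terms of $n$. By Lemma \ref{lem-escape}(4), the class
\[
v=[g_n^{-1}\gamma_jH]+[g_n^{-1}H]
\]
lies in the neighbourhood of $D$ given by Lemma \ref{lem-ineq}. For $P\in S_j$, put
\[
Q=g_n^{-1}P=(g_n^{-1}\gamma_j)(\gamma_j^{-1}P).
\]
Applying \eqref{eq-main} to both expressions for $Q$ gives $\ell_Q(v)\le2(b_0+c_0)$. So $h(Q)$ is bounded independently of $n$, provided that $Q\notin\Bp(D)$.

By hypothesis $Z\not\subset\Bp(g_nD)$, that is, $Z_n\not\subset\Bp(D)$. Hence the points $Q$ outside $\Bp(D)$ are Zariski dense in $Z_n$. Together with Step 1, this contradicts Lemma \ref{lem-northcott}.
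\end{proof}

\subsection{Symplectic varieties}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $G$ is non-elementary. We have $\Pic(Y)=N^1(Y)$. Let $F$ be a cusp of $G$. It is a nef isotropic class, so a multiple of it defines a Lagrangian fibration \cite[Theorem 1.2]{EM}. By a theorem of Lo Bianco \cite[Theorem 3.6]{AV}, a parabolic automorphism fixing $F$ acts on the base with finite order. The group $G_F$ is virtually a finitely generated free abelian group of parabolic elements, so it acts on the base through a finite group. Thus $G$ is admissible.

A class $x\in\Hull(G)$ is nef, and it is big by the Fujiki relation. By the base point free theorem \cite[Theorem 3.9.1]{BCHM}, it is the pull-back of an ample class under a birational contraction. So $\Bp(x)$ is the exceptional locus of that contraction. Theorem \ref{thm-general} now shows that the stabilizer of each component of $Z$ is geometrically finite. The intersection of these stabilizers has finite index in $G_Z$, and (K3) completes the proof.
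\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec-B}

The theorem is trivial if $G$ is elementary, so assume that it is not. The statement is unchanged when $G$ is replaced by a subgroup of finite index. Put $\Gamma=G_p$ and $\Gamma_C=\Gamma\cap G_C$.

\subsection{Admissibility}

\begin{lem}\label{lem-adm}
A subgroup of finite index in $G$ is admissible.
\end{lem}

\begin{proof}
A non-elementary group fixes no non-zero nef class. So the Albanese image of $Y$ is not a curve, and the Kodaira dimension of $Y$ is at most $0$. By the classification of surfaces, $Y$ is rational or has a K3, Enriques or abelian surface as its minimal model $Y_0$. In the non-rational cases, the exceptional curves of $Y\to Y_0$ are periodic. They are therefore orthogonal to every cusp $F$, and $F$ comes from $Y_0$.

In the rational, K3 and Enriques cases, $\Pic(Y)_\QQ=N_\QQ$. Moreover, a parabolic automorphism preserves a genus one fibration, and some power of it preserves every fibre. For rational surfaces this is Gizatullin's theorem \cite[Theorem 2, Proposition 7]{Giz}; see \cite[Appendix]{CGL} for arbitrary characteristic. For K3 and Enriques surfaces, a nef isotropic class defines a genus one fibration, and the Mordell--Weil group of the Jacobian has finite index in its stabilizer; see \cite[Proposition 3.2]{BM} and \cite[Section 2]{MMV}. Admissibility follows as in the symplectic case.

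If $Y_0$ is abelian, then $Y\ne Y_0$. So a subgroup of finite index fixes a point of $Y_0$, which we take as the origin. Define $s$ using symmetric line bundles on $Y_0$ and the exceptional curves. A cusp is proportional to the class of an elliptic subgroup $E$. Its stabilizer acts on $Y_0/E$ fixing the origin, hence through a finite group.
\end{proof}

We assume from now on that $G$ is admissible. We keep the heights of Section \ref{sec-A}, with $p\in Y(K)$.

\subsection{Curves through the point}
Only finitely many curves are orthogonal to an irrational limit point. Indeed, their classes span a rational subspace of its orthogonal complement. This subspace is negative definite, so the classes are linearly independent.

Only finitely many curves of negative self-intersection are orthogonal to a cusp, since they are components of reducible fibres. Each thick point can be moved to within distance $R$ of $o$, so there is a constant $\mu\ge1$ with the following property:
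\begin{equation}\label{eq-mu}
\begin{minipage}{0.85\textwidth}
if $V$ is one of the horoballs and $C$ is a negative curve orthogonal to its centre, then $C\cdot x\le\mu$ for all $x\in\partial V\cap\Hull(G)$.
\end{minipage}
\end{equation}

\begin{lem}\label{lem-track}
Let $\zeta,\xi_n\in\Lambda(\Gamma)$ and $f_n\in G$. Suppose that $[f_n^{-1}\xi_n]\to\theta^+$ and $[f_n^{-1}\zeta]\to\theta^-\ne\theta^+$, and that the points $f_n^{-1}p$ are pairwise distinct. Then for all large $n$, the point $f_n^{-1}p$ lies on one of the finitely many curves orthogonal to both $\theta^+$ and $\theta^-$.
\end{lem}

\begin{proof}
For $f\in G$ and $\gamma\in\Gamma$ we have $f^{-1}p=f^{-1}\gamma p$. So \eqref{eq-main} gives $\ell_{f^{-1}p}([f^{-1}\gamma H])\le h(p)+c_0$. In the limit,
\[
\ell_{f^{-1}p}([f^{-1}\theta])\le h(p)+c_0\qquad\text{for all }\theta\in\Lambda(\Gamma).
\]
By Lemma \ref{lem-ineq}, the points $f_n^{-1}p$ outside $\Bp(\theta^++\theta^-)$ have bounded height. There are finitely many of them by the Northcott property. Finally, $\theta^++\theta^-$ is nef and big, so its augmented base locus is the finite union of the curves orthogonal to it.
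\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $C$ satisfies (1) and (2). Its class is fixed by a non-elementary group, so $C^2<0$. Thus $G_C$ is the stabilizer of this class in $G$. The stabilizer of the class in ${\rm O}^+(N)$ acts with finite covolume on the hyperplane $C^\perp\cap\HH$, so it is geometrically finite.

If $\Gamma$ were geometrically finite, then so would be $\Gamma_C$, by (K3). Now $\Gamma_C$ contains the infinite normal subgroup $I_C$ of $G_C$. By (K1) and (K2), it would have finite index in $G_C$. This contradicts (2).

\smallskip
For the converse, assume that no curve through $p$ satisfies both (1) and (2). The automorphisms of a curve that fix a point form a virtually solvable group. By (K1), if $\Gamma_C$ is non-elementary, then so is $I_C$. Hence, for every irreducible curve $C\ni p$,
\begin{equation}\label{eq-star}
G_C\cdot p\text{ is infinite}\quad\Longrightarrow\quad\Gamma_C\text{ is elementary}.
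\end{equation}
Suppose that $\Gamma$ is not geometrically finite, and take $\zeta,\xi,x_n,g_n,\eta^\pm$ from Lemma \ref{lem-escape}. We pass to subsequences freely.

By Lemma \ref{lem-track}, the points $g_n^{-1}p$ all lie on one curve $C_0$ orthogonal to $\eta^\pm$. The curves $C_n=g_nC_0$ pass through $p$ and have the same negative self-intersection. The points $g_n^{-1}x_n$ converge to a point of $(\eta^-,\eta^+)$, so $C_n\cdot x_n\to0$. The idea is to move on from $x_n$ until the geodesic leaves the wall $C_n^\perp$, and to produce an element of $\Gamma$ at that place.

\smallskip
\emph{Step 1: a geodesic that leaves the wall.}
We choose irrational points $\xi_n\in\Lambda(\Gamma)$, tending to $\xi$, with $C_n\cdot\xi_n>0$. We also choose thick points $x_n'\in(\zeta,\xi_n)$, tending to $\xi$, with $C_n\cdot x_n'\le\mu$. There are two cases.

\emph{Case (i): $C_n\cdot\xi>0$ for all $n$.} Take $\xi_n=\xi$ and $x_n'=x_n$.

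\emph{Case (ii): $C_n\cdot\xi=0$ for all $n$.} As $\xi$ is irrational, we may assume that all the $C_n$ are one curve $C$. Then $g_1g_n^{-1}\in G_C$, so the orbit $G_C\cdot p$ is infinite. By \eqref{eq-star}, $\Gamma_C$ is elementary.

Suppose that a fixed point of a loxodromic element $\gamma\in\Gamma$ is orthogonal to $C$. Then $\gamma$ permutes the finitely many curves orthogonal to that point, so a power of $\gamma$ lies in $\Gamma_C$. There are therefore at most two such fixed points. Let $\xi_n$ be any other loxodromic fixed point of $\Gamma$, very close to $\xi$. Since $x_n$ lies outside the closed horoballs, a point $x_n'\in(\zeta,\xi_n)$ close to $x_n$ has the required properties.

\smallskip
\emph{Step 2: the exit point.}
Along the geodesic $(\zeta,\xi_n)$, the function $x\mapsto C_n\cdot x$ tends to infinity as $x\to\xi_n$. So there is a last thick point $y_n$ on this geodesic with $C_n\cdot y_n\le\mu$. It lies on $[x_n',\xi_n)$, so $y_n\to\xi$. Choose $f_n\in G$ with $d(f_no,y_n)\le R$.

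The curves $f_n^{-1}C_n$ have fixed self-intersection, and $0\le f_n^{-1}C_n\cdot f_n^{-1}y_n\le\mu$. So their classes are bounded, and we may assume that they are all one curve $C'$. We may also assume that the geodesics $f_n^{-1}(\zeta,\xi_n)$ converge to a geodesic $(\theta^-,\theta^+)$, and that $f_n^{-1}y_n\to y$.

We claim that the points $f_n^{-1}p\in C'$ take only finitely many values. Otherwise Lemma \ref{lem-track} shows that $C'$ is orthogonal to $\theta^\pm$. Then there are $T_n\to\infty$ such that $C_n\cdot x\le\mu$ on the segment of length $T_n$ following $y_n$. By the choice of $y_n$, no point of this segment other than $y_n$ is thick. So the segment without $y_n$ lies in one horoball $V_n$, and $y_n\in\partial V_n$.

By local finiteness, we may assume that $f_n^{-1}V_n=V$ is constant. The ray $[y,\theta^+)$ lies in $\overline V$, so $\theta^+$ is the centre of $V$. Hence $C_n$ is orthogonal to the centre of $V_n$. Since $\xi_n$ is irrational, the geodesic leaves $V_n$ at a thick point $y_n'$ beyond $y_n$. By \eqref{eq-mu} we have $C_n\cdot y_n'\le\mu$. This contradicts the choice of $y_n$ and proves the claim.

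\smallskip
\emph{Step 3: conclusion.}
We may now assume that $f_n^{-1}p$ is constant. The elements $\delta_n=f_nf_1^{-1}$ then lie in $\Gamma$ and map $C_1$ to $C_n$. The points $\delta_no$ stay at bounded distance from $y_n$, so they tend to $\xi$.

In Case (i), the $y_n$ lie on $(\zeta,\xi)$, so $\xi$ is conical for $\Gamma$. In Case (ii), $\delta_n\in\Gamma_C$, so $\xi$ is a limit point of the elementary group $\Gamma_C$. It is then a parabolic or loxodromic fixed point. Both conclusions contradict Lemma \ref{lem-escape}(1).
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Blow-ups of symplectic varieties}

\begin{proof}[Proof of Corollary \ref{Ccor}]
Let $Z=\bigcup Z_i$ be the centre, and let $E_i\to Z_i$ be the exceptional divisors. The unique effective canonical divisor of $X$ has support $\bigcup E_i$, so $\Aut(X)$ permutes the $E_i$. A smooth projective variety has only finitely many extremal contractions of fibre type \cite[Theorem 2.2]{Wis}. Hence a subgroup of finite index preserves each projective bundle $E_i\to Z_i$. This subgroup permutes the fibres of $X\to Y$, so it descends to $Y$.

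Thus $\Aut(Y)_Z$ has finite index in $\Aut(X)$. The latter acts on $N^1(Y)$ as a subgroup of $\Bir(Y)$, and Theorem \ref{A} gives the first assertion. The others hold for every geometrically finite representation; see \cite[Section 4.1]{Kik}.
\end{proof}

\subsection{Birational models of surfaces}
We first dispose of infinitely near points. Let $X\to Y$ be a birational morphism of smooth projective surfaces, and let $S\subset Y$ be the finite set over which it is not an isomorphism. Let $G<\Aut(Y)$ act on $N^1(Y)$ with finite kernel. Let $\Gamma<G_S$ be the subgroup of elements that lift to $X$.

\begin{prop}\label{prop-near}
Suppose that $\Gamma$ is non-elementary. Then $\Gamma$ is geometrically finite if and only if $G_S$ is geometrically finite and $\Gamma$ has finite index in it. Moreover, if an infinitely near point over $p\in S$ is blown up, then a non-elementary subgroup of $\Gamma$ fixes $p$ and acts trivially on $T_pY$.
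\end{prop}

\begin{proof}
Let $S'\subset S$ be the set of points over which an infinitely near point is blown up. Let $G'$ be the pointwise stabilizer of $S$. For large $r$, the kernel $\Delta$ of
\[
G'\to\prod_{p\in S'}\Aut(\mathcal O_p/\mathfrak m_p^r)
\]
is contained in $\Gamma$. A subgroup of finite index in $\Gamma$ fixes every blown-up point. It therefore preserves a line in $T_pY$ for each $p\in S'$, and its image in the product is solvable. By (K1), $\Delta$ is non-elementary and $\Lambda(\Delta)=\Lambda(\Gamma)=\Lambda(G_S)$. Now apply (K2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Put $G=\Aut(Y)$, which is geometrically finite by \cite{Kik}. Every model $X$ has a birational morphism to $Y$, and $\Aut(X)$ is the subgroup of $G$ that lifts to $X$. By (K1), condition (3) says that no non-elementary subgroup fixes a non-zero tangent vector.

\smallskip
(3)$\Rightarrow$(1). The inertia group of a curve fixes the vectors tangent to it, so it is elementary. By Theorem \ref{B} and (K3), $G_S$ is geometrically finite for every finite set $S$. By Proposition \ref{prop-near}, $\Aut(X)$ is either elementary or equal to such a group $G_S$.

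\smallskip
(1)$\Rightarrow$(2). Geometrically finite groups are CAT(0), and CAT(0) groups are of type $F_\infty$.

\smallskip
(2)$\Rightarrow$(3). Suppose that a non-elementary group fixes a non-zero vector of $T_pY$. Its image in the algebraic group $J_r=\Aut(\mathcal O_p/\mathfrak m_p^{r+1})$ is solvable. So the kernel of $G_p\to J_r$ is non-elementary for every $r$.

For $r\ge2$, let $\Gamma_r<G_p$ be the subgroup preserving every curvilinear subscheme of length $r+1$ supported at $p$. It is normal in $G_p$, and it is infinite by the previous paragraph. An element of $\bigcap_r\Gamma_r$ preserves every irreducible curve that passes through $p$ and is smooth there, so it is the identity. Hence $\Gamma_{r+1}\ne\Gamma_r$ for infinitely many $r$.

An element of $\Gamma_2$ acts on $T_pY$ by a scalar. This scalar is $1$, since otherwise the element would act non-trivially on the $2$-jets of smooth curves with a given tangent. So each quotient $\Gamma_2/\Gamma_r$ embeds in a unipotent algebraic group, and is torsion-free nilpotent. It follows that $\Gamma_2$ is torsion-free. It acts freely on $\HH$, so it has finite cohomological dimension.

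Since $J_r$ is noetherian, $\Gamma_r$ is the common stabilizer of finitely many of these curvilinear subschemes. Each of them corresponds to a chain of infinitely near points. Blowing up all these chains gives a model $X_r$ such that $\Gamma_r$ has finite index in $\Aut(X_r)$. By (2), every $\Gamma_r$ is of type $F_\infty$, and hence of type $FP$ over $\QQ$.

Fel'dman's theorem \cite[Theorem 5.5]{Bie} says that $\cd_\QQ$ is additive in an extension whose kernel is of type $FP$ over $\QQ$ and whose quotient has finite $\cd_\QQ$. The quotient $\Gamma_r/\Gamma_{r+1}$ is finitely generated, torsion-free and nilpotent. Therefore $\cd_\QQ\Gamma_{r+1}<\cd_\QQ\Gamma_r$ whenever $\Gamma_{r+1}\ne\Gamma_r$. This cannot happen infinitely often.
\end{proof}

\begin{rem}\label{rem-open}
Let $Y$ and $G$ be as in Theorem \ref{B}, and let $X\to Y$ be any birational morphism of smooth surfaces. Suppose that at most one point of $S$ lies on a curve with non-elementary inertia group. Then our results decide whether $\Gamma$ is geometrically finite: the pointwise stabilizer of the other points is geometrically finite, and Theorem \ref{B} and Proposition \ref{prop-near} apply.

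We have no necessary and sufficient condition when two or more points of $S$ lie on such curves. We also leave open the case of arbitrary rational surfaces, a criterion for exceptional subvarieties in dimension at least $4$, and stabilizers in $\Bir(Y)$.
\end{rem}

\subsection{Examples}

\begin{eg}\label{eg-sharp}
Dinh and Oguiso \cite{DO} construct a complex Kummer surface $S$ with a smooth rational curve $C$ and two automorphisms preserving $C$. In an affine coordinate on $C$, they act as a non-trivial translation and as a homothety of infinite order. The group induced on $C$ is solvable but not virtually abelian. So the two automorphisms generate a non-elementary group, and $I_C$ is non-elementary by (K1). By Theorem \ref{B}, $\Aut(S)_p$ is not geometrically finite for any $p\in C\setminus\{\infty\}$.

For $n\ge2$, let $Y$ be the Hilbert scheme of $n$ points on $S$, and let $Z\subset Y$ be the locus of subschemes supported at $p$. Then $\Aut(S)$ is a geometrically finite subgroup of $\Aut(Y)$, and it meets $\Aut(Y)_Z$ in $\Aut(S)_p$. By (K3), $\Aut(Y)_Z$ is not geometrically finite. So the hypothesis of Theorem \ref{A} is needed in every dimension.
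\end{eg}

\begin{eg}\label{eg-wehler}
Let $T$ parametrize the surfaces $Y_t\subset(\PP^1)^3$ of tridegree $(2,2,2)$ whose three projections to $\PP^1\times\PP^1$ are finite. The covering involutions define an action of $W=\ZZ/2*\ZZ/2*\ZZ/2$ on the family, and $\Aut(Y_t)=W$ for very general $t$ \cite{CO}.

Fix a free subgroup $\Delta<W$ of rank $2$. By properness, the set of $t$ for which $\Delta$ preserves a line in some Zariski tangent space of $Y_t$ is closed in $T$. We check that it is a proper subset.

For an elliptic curve $E$, the map $(u,v)\mapsto(\wp(u),\wp(v),\wp(u+v))$ embeds $(E\times E)/\pm1$ as a member of the family. On this member, $W$ acts through its embedding in ${\rm PGL}_2(\ZZ)$ as the reflection group of an ideal triangle. At a fixed point, $\Delta$ acts on the projectivized tangent space through the standard representation or, at a node, through its symmetric square. Since $\Delta$ is Zariski dense in ${\rm PGL}_2$, it preserves no line.

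There are only countably many choices of $\Delta$, so a very general $Y_t$ satisfies condition (3) of Theorem \ref{D}. Hence every smooth projective surface birational to it has a geometrically finite, and in particular finitely presented, automorphism group.
\end{eg}

\end{document}
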